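\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\acy}{\chi_{\mathsf{a}}}
\newcommand{\rdens}[1]{\nabla_{#1}}
\newcommand{\trdens}[1]{\widetilde{\nabla}_{#1}}

\begin{document}

\title[Non-Repetitive Colourings of Subdivisions]{Non-Repetitive Colourings of Subdivisions:\\ An Exponential Gap and Sharp Expansion Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-repetitive chromatic number $\pi(G)$ is the least number of colours needed on the vertices of a graph $G$ so that no path has two identically coloured halves. Ne\v{s}et\v{r}il, Ossona de Mendez and Wood proved that if a subdivision of $G$ with at most $d$ division vertices per edge has a non-repetitive $k$-colouring, then $\pi(G)\leq f(k,d)$ for some function $f$. They deduced that graphs with bounded $\pi$ have bounded expansion. Already for $d=1$ their upper bound is doubly exponential in $k^2$, while their lower bound is polynomial.

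We show that the optimal function satisfies $f(k,d)=2^{k^{\Theta(d)}}$, uniformly for $d\geq1$ and $k\geq450$. In particular, subdividing each edge once can reduce $\pi$ to its logarithm. For fixed $d$ and graphs with acyclic chromatic number at most a fixed $\ell\geq3$, we determine the optimal function up to a constant factor: it is $\Theta(k^{d(\ell-1)+1})$.

We also prove that, for fixed $r$, the greatest density of a depth $r$ minor of a graph with $\pi\leq k$ is $\Theta(k^{2r+1})$, and is $(1+o(1))k^{2r+1}$ for topological minors. Finally, we show that $\pi$ stays bounded when a matching is contracted, which answers a question in Wood's survey.
\end{abstract}

\keywords{graph, non-repetitive chromatic number, Thue number, subdivision, shallow minor, bounded expansion, acyclic chromatic number}

\subjclass{05C15 (graph coloring), 05C83 (graph minors), 68R15 (combinatorics on words)}

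\maketitle

\tableofcontents

\section{Introduction}

How much easier is a graph to colour after its edges have been subdivided? For proper colourings, one division vertex per edge removes all difficulty, since the resulting graph is bipartite. For non-repetitive colourings the answer is more interesting.

A \emph{square} is a word $ww$ with $w$ non-empty, and a word is \emph{square-free} if no block of consecutive letters in it is a square. Thue \cite{Thue} constructed an infinite square-free word on three letters. The \emph{word} of a path in a vertex-coloured graph is its sequence of colours. The path is \emph{repetitive} if its word is a square, and the colouring is \emph{non-repetitive} if no path is repetitive. The least number of colours in such a colouring of $G$ is denoted by $\pi(G)$. This parameter originates in the work of Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR}, and is surveyed by Wood \cite{Wood}.

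Pezarski and Zmarz \cite{PZ} showed that three colours suffice for a suitable subdivision of any graph. On the other hand, Ne\v{s}et\v{r}il, Ossona de Mendez and Wood \cite[Section~9]{NOW} proved that a bounded number of division vertices per edge has a bounded effect. To state their theorem, call a subdivision with at most $d$ division vertices per edge a \emph{$(\leq d)$-subdivision}, and let
$$f(k,d):=\sup\{\pi(G):\ \pi(H)\leq k\text{ for some $(\leq d)$-subdivision $H$ of }G\}\enspace.$$
The theorem says that $f(k,d)$ is finite. It implies that $\pi$ is a strongly topological parameter, and that the class $\mathcal C_k:=\{G:\pi(G)\leq k\}$ has bounded expansion.

The bounds in \cite{NOW} are far apart. The upper bound is $f(k,1)\leq 2^{2^{O(k^2)}}$, and iterating it gives a tower of height $O(\log d)$ for $f(k,d)$. The lower bounds come from complete graphs and are polynomial in $k$, namely $f(k,1)=\Omega(k^{3/2})$ and $f(k,d)\geq\lfloor k/9\rfloor^{d+1}$ for $d\geq2$. We know of no superpolynomial lower bound in the literature. One might expect $f(k,1)$ to be polynomial, as the analogous function for queue-number is quadratic \cite{DW}. Moreover, let $f_\ell(k,d)$ be the same supremum taken over graphs $G$ with acyclic chromatic number $\acy(G)\leq\ell$. Then a key lemma of \cite{NOW} gives the polynomial bound $f_\ell(k,1)=O(k^{3(\ell-1)})$.

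This paper makes the following contributions.
\begin{itemize}
\item Our main result is that the correct dependence on $k$ is exponential in a polynomial, and the correct dependence on $d$ is doubly exponential. For all $d\geq1$ and $k\geq450$,
$$2^{\,d\,(k/150)^{(d+1)/2}}\ \leq\ f(k,d)\ \leq\ k^{\,10(d+1)k^{d+1}}\enspace;$$
see Theorem~\ref{thm:main}. Thus $\log\log f(k,d)=\Theta(d\log k)$. The exponents $(d+1)/2$ and $d+1$ differ by a factor of two, and we do not close this gap.
\item For bounded acyclic chromatic number we find the exact exponent. For fixed $\ell\geq3$ and $d\geq1$, we have $f_\ell(k,d)=\Theta(k^{d(\ell-1)+1})$; see Theorem~\ref{thm:acyclic}.
\item We show that the expansion of $\mathcal C_k$ at depth $r$ lies between $(k-4)^{2r+1}$ and $2(r+2)k^{2r+1}$ for $k\geq6$; see Theorem~\ref{thm:expansion}.
\item We prove that $\pi$ stays bounded when disjoint connected subgraphs of bounded order are contracted; see Theorem~\ref{thm:contract}. The case of a matching is an open problem in \cite[Section~6]{Wood}.
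\end{itemize}
The main new ingredient is the construction in Section~\ref{sec:lower}. The upper bounds in Section~\ref{sec:upper} follow the strategy of \cite{NOW}, but use a more economical encoding due to Gu\'spiel and Gutowski \cite{GG}.

We end the introduction with some conventions. Graphs are finite and simple, $|G|$ and $\|G\|$ are the numbers of vertices and edges of $G$, and $[n]:=\{1,\dots,n\}$. A \emph{$k$-colouring} is any map from the vertices to a set of size $k$. A non-repetitive colouring is necessarily proper. A proper colouring is \emph{acyclic} if each cycle receives at least three colours, and $\acy(G)$ is the least number of colours in an acyclic colouring of $G$. The subdivision of $G$ with exactly $d$ division vertices on each edge is denoted by $G^{(d)}$. In any subdivision of $G$, the vertices of $G$ are called \emph{original}.

\section{Density and Expansion}
\label{sec:expansion}

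A graph $X$ is a \emph{depth $r$ minor} of $G$ if $G$ contains disjoint rooted trees $T_x$, for $x\in V(X)$, each of depth at most $r$, such that some edge of $G$ joins $T_x$ and $T_y$ whenever $xy\in E(X)$. It is a \emph{depth $r$ topological minor} of $G$ if some $(\leq 2r)$-subdivision of $X$ is a subgraph of $G$. For a class $\mathcal C$, let $\rdens{r}(\mathcal C)$ and $\trdens{r}(\mathcal C)$ be the suprema of $\|X\|/|X|$ over the depth $r$ minors and the depth $r$ topological minors, respectively, of graphs in $\mathcal C$. Then $\trdens{r}(\mathcal C)\leq\rdens{r}(\mathcal C)$. The class has \emph{bounded expansion} \cite{NO} if $\rdens{r}(\mathcal C)$ is finite for each $r$.

\subsection{Shallow Topological Minors}

The following lemma is used throughout the paper. Its proof adapts the argument given in \cite{NOW} for subdivisions of complete graphs.

\begin{lemma}
\label{lem:density}
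Let $d\geq0$. If a $(\leq d)$-subdivision $H$ of a graph $X$ has a non-repetitive $k$-colouring, then $X$ has an orientation with out-degree at most $k^{d+1}-1$. In particular, $\|X\|\leq(k^{d+1}-1)|X|$.
\end{lemma}

\begin{proof}
The \emph{type} of an edge of $X$ is the word of the corresponding path of $H$, including both ends, taken up to reversal. We claim that the edges of any one type form a forest. Suppose they contain a cycle, and direct each edge of this cycle so that all of them read the same word. If two consecutive edges point the same way around the cycle, then the corresponding path of $H$, without its last vertex, is repetitive. Otherwise the directions alternate, so the cycle has length at least $4$. Then four consecutive edges, again without the last vertex, give a repetitive path of $H$. This proves the claim.

Root each component of each of these forests, and direct the edges towards the roots. The arcs leaving a vertex $v$ have distinct types, so they have distinct words when read from $v$. Such a word consists of the colour of $v$ and between $1$ and $d+1$ further letters, each different from its predecessor. Hence $v$ has out-degree at most $\sum_{i=1}^{d+1}(k-1)^i\leq k^{d+1}-1$.
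\end{proof}

\subsection{Shallow Minors}

For minors there is an extra difficulty, since a path passing through $T_x$ need not visit its root.

\begin{lemma}
\label{lem:minor}
If $\pi(G)\leq k$ and $X$ is a depth $r$ minor of $G$, then
$$\|X\|\leq 2(r+2)k^{2r+1}|X|\enspace.$$
\end{lemma}

\begin{proof}
Fix a non-repetitive $k$-colouring of $G$. Let $X_0$ be a spanning bipartite subgraph of $X$, with sides $A$ and $B$, that has at least half of the edges. For each edge $e=xy$ of $X_0$, fix an edge of $G$ between $T_x$ and $T_y$, and let $P(x,e)$ be the path in $T_x$ from the root to the end of this edge. For $x\in A$ and $y\in B$, the \emph{type} of $e$ is the ordered pair formed by the words of $P(x,e)$ and $P(y,e)$. The number of types that occur at a given vertex of $X_0$ is at most
$$\sum_{i=0}^r\sum_{j=0}^r(k-1)^{i+j+1}\leq k^{2r+1}\enspace.$$
It therefore suffices to show that the edges of any one type form an $(r+2)$-degenerate graph.

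Suppose that some graph $Y$, formed by edges of one type, has minimum degree at least $r+3$. For two edges $e,e'$ of $Y$ at a vertex $x$, define their \emph{turning depth} to be the depth of the last common vertex of $P(x,e)$ and $P(x,e')$. These two paths have the same word $\alpha_0\cdots\alpha_t$. If the turning depth is $a$, then the path in $T_x$ between their ends has word $\alpha_t\cdots\alpha_{a+1}\alpha_a\alpha_{a+1}\cdots\alpha_t$.

Choose a vertex $x_3$ of $Y$ and $r+2$ of its neighbours. For each chosen neighbour $y$, greedily choose a neighbour $z(y)\neq x_3$ of $y$, so that the vertices $z(y)$ are distinct. The turning depth of $yx_3$ and $yz(y)$ takes at most $r+1$ values. Hence $Y$ contains a path $(x_1,x_2,x_3,x_4,x_5)$ with equal turning depths at $x_2$ and $x_4$. Lift this path to $G$. Its passages through $T_{x_2}$ and $T_{x_4}$ have the same word $\gamma$.

Let $\alpha_0\cdots\alpha_t$ be the word associated with the side containing $x_1,x_3,x_5$, and let $a$ be the turning depth at $x_3$. Start the lifted path at the vertex of depth $a$ in $P(x_1,x_1x_2)$, and stop it just before the vertex of depth $a$ in $P(x_5,x_4x_5)$. Its word is
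$$(\alpha_a\cdots\alpha_t\ \gamma\ \alpha_t\cdots\alpha_{a+1})^2\enspace,$$
which is a contradiction.
\end{proof}

\subsection{Subdivisions of Complete Bipartite Graphs}

We next show that the exponent $2r+1$ cannot be improved.

\begin{lemma}
\label{lem:biclique}
For all $k\geq6$ and $r\geq0$, there is an integer $m\geq(k-4)^{2r+1}$ such that $\pi(K_{m,N}^{(2r)})\leq k$ for every $N$.
\end{lemma}

\begin{proof}
We first recall a standard count; see \cite{Rosenfeld}. Let $a_n$ be the number of square-free words of length $n$ on $q\geq4$ letters. We show by induction that $a_{n+1}\geq(q-2)a_n$. Suppose that appending a letter to a square-free word of length $n$ creates a square of length $2i$. The resulting word is determined by $i$ and by its first $n+1-i$ letters, which form a square-free word. Hence
$$a_{n+1}\geq qa_n-\sum_{i=1}^{n}a_{n+1-i}\geq qa_n-\sum_{i\geq1}2^{1-i}a_n=(q-2)a_n\enspace.$$

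Let $A$ be the set of square-free words $w=w_0w_1\cdots w_{2r}$ on $[k-1]$ in which $w_0$ occurs only once. Then $m:=|A|\geq(k-1)(k-4)^{2r}$. Take $A$ as one side of $K_{m,N}$, and give colour $k$ to all the vertices on the other side. Colour each $w\in A$ by $w_0$. Colour the division vertices of each edge at $w$ by $w_1,\dots,w_{2r}$, in order from $w$.

The word of a path that avoids colour $k$ is a block of $w_{2r}\cdots w_1w_0w_1\cdots w_{2r}$ for some $w\in A$, and this word is square-free. So a repetitive path contains colour $k$, and therefore the number of vertices in each half is a multiple of $4r+2$. Thus the first half contains an entire subdivided edge, and the second half contains a subdivided edge with the same word. These two edges have the same end in $A$, which is impossible in a path.
\end{proof}

Letting $N\to\infty$, Lemmas~\ref{lem:density}, \ref{lem:minor} and \ref{lem:biclique} give:

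\begin{theorem}
\label{thm:expansion}
For all $k\geq6$ and $r\geq0$,
$$(k-4)^{2r+1}\leq\trdens{r}(\mathcal C_k)<k^{2r+1}
\quad\text{and}\quad
(k-4)^{2r+1}\leq\rdens{r}(\mathcal C_k)\leq2(r+2)k^{2r+1}\enspace.$$
\end{theorem}

\section{Upper Bounds}
\label{sec:upper}

\subsection{Encoding Arc Labels}

Consider an oriented graph whose arcs are labelled. A \emph{step} is an ordered pair $(u,v)$ of adjacent vertices. It is \emph{forward} if $u\to v$ is an arc, and \emph{backward} otherwise. Two steps are \emph{alike} if their arcs have the same label, and they are both forward or both backward.

Recording edge labels in the colours of the vertices is an idea of Alon and Marshall \cite{AM} and of Ne\v{s}et\v{r}il and Raspaud \cite{NR}. The colouring in the next lemma is essentially that of Gu\'spiel and Gutowski \cite{GG}.

\begin{lemma}
\label{lem:encode}
Let $G$ be an oriented graph with out-degree at most $D$, where $D\geq1$, whose arcs have labels from a set of size $W$. Suppose that some map $\phi:V(G)\to[n]$ is injective on the out-neighbourhood of each vertex. Then $G$ has a colouring $q$ with at most $(4D^2n)^{D+1}W^D$ colours and the following property.

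Every repetitive path can be written, in one of its two directions, as $(v_1,\dots,v_{2s})$, so that for some neighbour $v_{2s+1}\neq v_{2s-1}$ of $v_{2s}$, the steps $(v_i,v_{i+1})$ and $(v_{s+i},v_{s+i+1})$ are alike for all $i\in[s]$.
\end{lemma}

\begin{proof}
Consider the graph that joins $u$ and $w$ whenever $u\to v\to w$ for some $v$. It has an orientation with out-degree at most $D^2$, so it has a proper colouring $\kappa$ with $2D^2+1\leq3D^2$ colours. Let $\psi:=(\phi,\kappa)$, write $\lambda$ for the labelling, and define
$$q(v):=\big(\psi(v),\ \{(\psi(w),\lambda(vw)):v\to w\}\big)\enspace.$$
The number of colours is at most $3D^2n\,(3D^2nW+1)^D\leq(4D^2n)^{D+1}W^D$.

We claim that steps $(u,v)$ and $(u',v')$ with $q(u)=q(u')$ and $q(v)=q(v')$ are alike. By symmetry, assume that $u\to v$. Then $u'$ has an out-neighbour $w$ with $\psi(w)=\psi(v)=\psi(v')$ and $\lambda(u'w)=\lambda(uv)$. If $v'\to u'$ then $\kappa(v')\neq\kappa(w)$, a contradiction. So $u'\to v'$, and $\phi(w)=\phi(v')$ gives $w=v'$. This proves the claim.

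Now write a repetitive path as $(v_1,\dots,v_{2s})$ with $v_s\to v_{s+1}$. The claim deals with each $i<s$. Since $q(v_{2s})=q(v_s)$, there is an out-neighbour $v_{2s+1}$ of $v_{2s}$ with $\psi(v_{2s+1})=\psi(v_{s+1})$ and $\lambda(v_{2s}v_{2s+1})=\lambda(v_sv_{s+1})$. This deals with $i=s$.

Suppose that $v_{2s+1}=v_{2s-1}$. Then $v_{2s}\to v_{2s-1}$, so $s\geq2$, and $v_s\to v_{s-1}$ by the claim. The two out-neighbours $v_{s-1}$ and $v_{s+1}$ of $v_s$ now satisfy $\phi(v_{s-1})=\phi(v_{2s-1})=\phi(v_{s+1})$, a contradiction.
\end{proof}

\subsection{Subdivisions}

\begin{lemma}
\label{lem:lift}
Let $H$ be a $(\leq d)$-subdivision of $G$ with $\pi(H)\leq k$, where $k\geq2$. Suppose that $G$ has an orientation with out-degree at most $D$ and a map $\phi:V(G)\to[n]$ as in Lemma~\ref{lem:encode}. Then
$$\pi(G)\leq k\,(4D^2n)^{D+1}(2k^d)^D\enspace.$$
\end{lemma}

\begin{proof}
Let $c$ be a non-repetitive $k$-colouring of $H$. Label each arc of $G$ by the word of its division vertices, read in the direction of the arc. There are at most $\sum_{i=0}^dk^i\leq2k^d$ labels. Let $q$ be given by Lemma~\ref{lem:encode}, and colour each vertex $v$ of $G$ by $(c(v),q(v))$.

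Suppose there is a repetitive path, and take $v_1,\dots,v_{2s+1}$ from Lemma~\ref{lem:encode}. Follow the subdivided edges $v_1v_2,\dots,v_{2s}v_{2s+1}$ in $H$, starting at $v_1$ and stopping just before the end of the last edge. This is a path of $H$, since $v_{2s+1}\neq v_{2s-1}$ ensures that these $2s$ edges are distinct. Its word under $c$ is a square, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:upperacyclic}
For all $k,\ell\geq2$ and $d\geq1$, we have $f_\ell(k,d)\leq(8\ell^3)^\ell\,k^{d(\ell-1)+1}$.
\end{lemma}

\begin{proof}
Let $\phi$ be an acyclic $\ell$-colouring of $G$. Each pair of colours induces a forest. Root its components and direct its edges towards the roots. Then each vertex has at most one out-neighbour of each colour other than its own. Apply Lemma~\ref{lem:lift} with $D=\ell-1$ and $n=\ell$.
\end{proof}

\begin{lemma}
\label{lem:upper}
For all $k\geq2$ and $d\geq1$, we have $f(k,d)\leq k^{10(d+1)k^{d+1}}$.
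\end{lemma}

\begin{proof}
Let $H$ be a $(\leq d)$-subdivision of $G$ with $\pi(H)\leq k$, and let $D:=k^{d+1}$. By Lemma~\ref{lem:density}, orient $G$ with out-degree at most $D$, and number the out-neighbours of each vertex. Let $F$ be the graph on $V(G)$ that joins $x$ and $y$ whenever both are out-neighbours of some vertex. Fix one such vertex as the \emph{witness} of the edge $xy$.

Let $S\subseteq V(G)$. At most $\binom D2|S|$ edges of $F[S]$ have their witness in $S$. Split the other edges $xy$ of $F[S]$ into $\binom D2$ classes, according to the pair of numbers that $x$ and $y$ have at the witness. Edges in one class have distinct witnesses, all outside $S$. So they form a graph on $S$ that has a $(\leq2d+1)$-subdivision in $H$. By Lemma~\ref{lem:density}, each class has at most $(D^2-1)|S|$ edges. Thus $\|F[S]\|\leq\binom D2D^2|S|$ for every $S$, and $F$ has a proper $D^4$-colouring $\phi$.

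Apply Lemma~\ref{lem:lift} with $n=D^4$. Since $4$, $k$ and $2k^d$ are all at most $D$, we obtain $\pi(G)\leq D^{8(D+1)}\leq D^{10D}$.
\end{proof}

\subsection{Contractions}

The same method applies to contractions of small subgraphs. The case $p=2$ of the next theorem answers the question about matchings in \cite[Section~6]{Wood}.

\begin{theorem}
\label{thm:contract}
Let $\pi(G)\leq k$, where $k\geq2$. Let $X$ be obtained from $G$ by contracting disjoint connected subgraphs, each with at most $p$ vertices. Then $\pi(X)\leq k^{O(p^2k)}$.
\end{theorem}

\begin{proof}
Fix a non-repetitive $k$-colouring of $G$, and regard the vertices of $X$ as the parts of a partition of $V(G)$. Number the vertices of each part $x$ by $1,\dots,|x|$. The \emph{pattern} of $x$ is the resulting coloured copy of $G[x]$ on $\{1,\dots,|x|\}$. There are at most $p2^{p^2}k^p$ patterns.

By Lemma~\ref{lem:density} with $d=0$, orient $G$ with out-degree less than $k$. Represent each edge of $X$ by one arc of $G$. Give the edge the direction of this arc, and label it by the ordered pair of numbers of the ends of this arc. Then $X$ has out-degree at most $D:=pk$, and there are at most $p^2$ labels.

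Define $F$ from $X$ as in the proof of Lemma~\ref{lem:upper}, and split the edges of $F[S]$ in the same way. An edge $xy$ with witness $v\notin S$ gives a path of $G$ from the part $x$ to the part $y$ whose interior lies in the part $v$. For one class, these paths form a $(\leq p)$-subdivision of a simple graph with at most $p|S|$ vertices. By Lemma~\ref{lem:density}, the class has at most $(k^{p+1}-1)p|S|$ edges. Hence $F$ has a proper colouring with $n:=D^2pk^{p+1}$ colours. Let $q$ be given by Lemma~\ref{lem:encode}, and colour each $x\in V(X)$ by its pattern together with $q(x)$. This uses $k^{O(p^2k)}$ colours.

Suppose there is a repetitive path in $X$, and take $v_1,\dots,v_{2s+1}$ from Lemma~\ref{lem:encode}. For $i\in[2s]$, let $b_i\in v_i$ and $a_{i+1}\in v_{i+1}$ be the ends of the arc representing $v_iv_{i+1}$. Let $a_1\in v_1$ have the same number as $a_{s+1}$. For each $i\in[s]$, the vertices $a_i$ and $a_{s+i}$ have the same number, and so do $b_i$ and $b_{s+i}$. Choose a path from $a_i$ to $b_i$ in $G[v_i]$, and take the path with the same numbers in $G[v_{s+i}]$. These $2s$ paths join up to form a repetitive path of $G$, a contradiction.
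\end{proof}

This proof needs the contracted subgraphs to have bounded order, and not merely bounded radius.

\begin{open}
Is $\pi$ bounded on the depth $r$ minors of graphs in $\mathcal C_k$, for all $k$ and $r$?
\end{open}

\section{Lower Bounds}
\label{sec:lower}

We now describe an operation on graphs that multiplies the number of colours needed. In a subdivision, the edges created by different applications of the operation can be told apart by their division vertices. This makes the cost of $m$ applications polynomial in $m$ for the subdivision, while it is exponential in $m$ for the graph itself.

\subsection{The Construction}

Let $J$ be a graph with a non-empty set of distinguished vertices, called \emph{terminals}, and let $n\geq1$. A \emph{link} from a vertex $x$ to a vertex $y$ is built as follows.
\begin{itemize}
\item Declare $x$ to be a terminal of \emph{height} $0$.
\item For $t=1,\dots,n$ in turn, and for each terminal $u$ of height $t-1$ in the link, take a new copy of $J$ and add an arc from $u$ to each terminal of this copy. We say that the copy is \emph{attached} to $u$. All of its vertices have height $t$.
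\item From each terminal of height $n$ in the link, add a new directed path with three arcs that ends at $y$. We call this path a \emph{connector}. Its inner vertices have heights $n+1$ and $n+2$, and $y$ has height $n+3$.
\end{itemize}
Let $\Sigma$ be a finite alphabet and let $M\geq1$. To build the graph $J^*$, take $M$ vertices called \emph{sources}, and one vertex called a \emph{sink} for each word $y=y_1\cdots y_n\in\Sigma^n$. Add a link from each source to each sink, so that the links are disjoint apart from their sources and sinks. The terminals of $J^*$ are the sources and the terminals of all the copies of $J$.

The edges of $J^*$ that are not in a copy of $J$ are called \emph{new}. Each new edge is directed and increases the height by one. The ends of any other edge have equal heights.

\begin{lemma}
\label{lem:multiply}
Let $K,\lambda\geq1$ be integers, and let $B:=|\Sigma|\geq2$. Suppose that every non-repetitive $K$-colouring of $J$ uses at least $\lambda$ colours on the terminals. Then $n$ and $M$ can be chosen so that every non-repetitive $K$-colouring of $J^*$ uses at least $B\lambda$ colours on the terminals.
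\end{lemma}

\begin{proof}
Choose $n$ with $(B\lambda)^n>(B\lambda-1)^nK^3$, and then choose $M>B^{2n}K^{n+4}$. Suppose that a non-repetitive $K$-colouring of $J^*$ uses at most $B\lambda-1$ colours on the terminals. A \emph{route} is a directed path of new edges from a source to a sink. It has $n+4$ vertices, and those of heights $0,\dots,n$ are terminals.

Fix a source $x$. Each copy of $J$ is coloured non-repetitively. So a directed path of new edges that ends at a terminal of height less than $n$ has extensions, within a given link, by at least $\lambda$ different colours. By induction on the height, the routes from $x$ to any one sink have at least $\lambda^n$ different words. There are $B^n$ sinks, but the routes from $x$ have at most $(B\lambda-1)^nK^3$ words in total. By the choice of $n$, there are distinct sinks $y,y'$ and a word $w$ such that $x$ has routes with word $w$ to both $y$ and $y'$.

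There are at most $B^{2n}K^{n+4}$ triples $(y,y',w)$, so two distinct sources $x,x'$ give the same triple. The four routes lie in different links, and so they form a cycle through $x,y,x',y'$ in this order. Write $w=\alpha u\beta$, where $\alpha$ and $\beta$ are letters, and let $\bar u$ be the reverse of $u$. The path that starts at $x$ and visits each vertex of this cycle once has word $(\alpha u\beta\bar u)^2$, a contradiction.
\end{proof}

For the rest of the construction, fix integers $d\geq1$, $b\geq2$ and $m\geq2$. Let
$$\Sigma_1:=[b]^{d+1},\qquad\Sigma_2=\dots=\Sigma_m:=[b]^d,\qquad K:=\prod_{j=1}^m|\Sigma_j|=b^{dm+1}\enspace.$$
Let $G_0$ consist of a single terminal. For $j\in[m]$, let $G_j:=G_{j-1}^*$, where the alphabet is $\Sigma_j$, and $n$ and $M$ are given by Lemma~\ref{lem:multiply} with $\lambda=\prod_{i<j}|\Sigma_i|$. Let $G:=G_m$.

\begin{lemma}
\label{lem:basic}
The graph $G$ has the following properties.
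\begin{enumerate}
\item[(a)] $\pi(G)\geq b^{dm+1}$.
\item[(b)] $\acy(G)\leq m+1$.
\item[(c)] $G$ has a proper $(m+3)$-colouring in which no terminal has the same colour as a non-terminal.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:multiply} and induction, every non-repetitive $K$-colouring of $G$ uses all $K$ colours. This proves (a).

Let $Z_j$ be the subgraph induced by the terminals of $G_j$. It is obtained from isolated vertices by repeatedly adding a copy of $Z_{j-1}$ that is completely joined to one existing vertex. By induction, $Z_j$ is chordal with clique number at most $j+1$. So $Z_m$ has a proper $(m+1)$-colouring. This colouring is acyclic, since the vertex set of any cycle in a chordal graph contains a triangle.

The non-terminals of $G$ are the sinks and the inner vertices of connectors, from all stages of the construction, and they gain no edges at later stages. They induce a forest, so two additional colours give (c).

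For (b), extend the colouring of $Z_m$ within the same $m+1\geq3$ colours as follows. Colour the sinks arbitrarily. Whatever the colours of the ends of a connector, its two inner vertices can be coloured so that the connector is properly coloured and receives at least three colours. Every cycle that is not in $Z_m$ contains an entire connector, so the resulting colouring is acyclic.
\end{proof}

\subsection{Labelling the Edges}

A \emph{copy of $G_j$} will always mean one created by the construction of $G$. For each $j$, these copies are pairwise disjoint. A vertex of such a copy is a terminal of the copy if and only if it is a terminal of $G$.

Every edge $e$ of $G$ is a new edge of a copy of $G_j$ for exactly one $j\in[m]$, which we call the \emph{level} of $e$. In particular, every edge of $G$ is directed. Fix an infinite square-free word $\theta_0\theta_1\theta_2\cdots$ on three letters. Suppose that $e$ has level $j$, lies in a link to the sink $y\in\Sigma_j^n$, and goes from height $t-1$ to height $t$.
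\begin{itemize}
\item The \emph{mark} of $e$ is $(\theta_{t-1},\theta_t)$. There are at most six marks.
\item The \emph{digit} of $e$ is $y_t$ if $t\leq n$, and is $(1,\dots,1)\in\Sigma_j$ otherwise.
\end{itemize}
The \emph{label} of $e$ consists of its level, mark and digit.

A repetitive path in $G^{(d)}$ may start and end inside subdivided edges. It then provides no complete copy of the label of its middle edge. For this reason, the next lemma assumes nothing about that edge.

\begin{lemma}
\label{lem:middle}
Let $(v_1,\dots,v_{2s})$ be a path of $G$ such that the steps $(v_i,v_{i+1})$ and $(v_{s+i},v_{s+i+1})$ are alike for all $i\in[s-1]$. Then the level of $v_sv_{s+1}$ is greater than the level of every other edge of the path.
\end{lemma}

\begin{proof}
Let $j$ be the greatest level of an edge of the path. The path lies in a single copy of $G_j$. Sources, sinks, links, the parameter $n$ and the height function $h$ will refer to this copy, viewed as $G_{j-1}^*$. If the lemma fails, then $v_av_{a+1}$ has level $j$ for some $a\in[s-1]$.

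We first show that
\begin{equation}
\label{eq:heights}
h(v_{s+i})=h(v_i)\quad\text{for all }i\in[s]\enspace.
\end{equation}
Alike steps change $h$ by the same amount, so $\delta:=h(v_{s+i})-h(v_i)$ does not depend on $i\in[s]$. The set $I:=\{h(v_1),\dots,h(v_s)\}$ is an interval with at least two elements. So each $t\in I$ is the height of an end of a level $j$ edge of $(v_1,\dots,v_s)$. Comparing marks gives $\theta_t=\theta_{t+\delta}$ for all $t\in I$. Moreover, $h(v_s)$ differs by at most one from $h(v_{s+1})=h(v_1)+\delta$, so $|I|\geq|\delta|$. If $\delta\neq0$, then $|\delta|$ consecutive elements of $I$, together with their translates by $\delta$, index a square in $\theta$. Hence $\delta=0$, which is \eqref{eq:heights}.

Next we show that the path contains a sink. The steps $(v_a,v_{a+1})$ and $(v_{s+a},v_{s+a+1})$ have level $j$ and the same direction. By \eqref{eq:heights}, some level $j$ step between them has the opposite direction. So among the level $j$ steps of the path, some forward step $(u,v)$ is immediately followed by a backward step $(v',u')$. The path runs from $v$ to $v'$ through edges of lower level, and $u\neq u'$. If $v$ were in a copy of $G_{j-1}$, then $v'$ would be in the same copy, and this copy would be attached to both $u$ and $u'$. So $v$ is in no such copy, and $v'=v$. Thus two new edges enter $v$, which means that $v$ is a sink.

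By \eqref{eq:heights}, both halves of the path contain a sink. Deleting the sources separates any two sinks, so the path contains a source. By \eqref{eq:heights} again, the first half contains both a source and a sink. Let $Q$ be a shortest subpath of the first half between a source and a sink, and let $Q'$ be the corresponding subpath of the second half. No inner vertex of $Q$ is a source or a sink, so $Q$ lies in a single link, say to the sink $y$. By \eqref{eq:heights}, $Q'$ also joins a source to a sink $y'$ within a single link.

For each $t\in[n]$, the path $Q$ has an edge between heights $t-1$ and $t$, and its digit is $y_t$. The corresponding edge of $Q'$ joins the same heights, so its digit is $y'_t$. These digits are equal. Hence $y=y'$, although these vertices lie in different halves of a path. This contradiction proves the lemma.
\end{proof}

\subsection{Colouring the Subdivision}

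It remains to exclude the paths whose middle edge has the greatest level. We write a name for the initial vertex of each edge on the first half of that edge, and the level on the second half. Wherever the edge is cut, one of these two pieces of information stays intact.

\begin{lemma}
\label{lem:colour}
If $R$ is a positive integer with $R^{d+1}\geq m+3$, then $\pi(G^{(d)})\leq25R^2b$.
\end{lemma}

\begin{proof}
Let $\nu:V(G)\to[R]^{d+1}$ be a colouring as in Lemma~\ref{lem:basic}(c), and let $\sigma:[m]\to[R]^{d+1}$ be injective. Consider an arc $e=u\to v$ of level $j$. The concatenation $\nu(u)\sigma(j)$ has $2d+2$ letters. Cut it into blocks of two letters:
$$\nu(u)\,\sigma(j)=\beta_0(e)\,\beta_1(e)\cdots\beta_d(e)\enspace.$$
Define \emph{tags} $\tau_1,\dots,\tau_d$ for $e$ as follows. If $d\geq2$, use one fixed square-free word for all arcs, with $\tau_1=0$ and $\tau_2,\dots,\tau_d\in\{1,2,3\}$. If $d=1$, let $\tau_1:=0$ if $\nu(u)$ precedes $\nu(v)$ lexicographically, and let $\tau_1:=1$ otherwise.

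Colour the $i$-th division vertex of $e$, counted from $u$, by the quadruple
$$\big(\beta_i(e),\ \text{the $i$-th coordinate of the digit of $e$},\ \text{the mark of $e$},\ \tau_i\big)\enspace.$$
Colour each original vertex $v$ by the first two letters of $\nu(v)$ together with a value $\xi(v)\in[b]$. If an arc of level $1$ enters $v$, then $\xi(v)$ is coordinate $d+1$ of its digit. Otherwise $\xi(v):=1$. This is well defined: if several arcs of level $1$ enter $v$, then $v$ is a sink and all their digits are $(1,\dots,1)$. Original vertices and division vertices receive different colours, and the number of colours is at most $24R^2b+R^2b$.

The word of a subdivided edge, including its ends and read in either direction, reveals whether it is being read forward or backward. For $d\geq2$ this is shown by the position of the tag $0$. For $d=1$ it is shown by the tag and the two distinct values of $\nu$ at the ends. The word then also reveals the level, the mark and the digit. So two steps of $G$ whose subdivided edges have the same word are alike.

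Suppose that $P$ is a repetitive path of $G^{(d)}$. The tags on an edge form a square-free word, so $P$ contains an original vertex. Let $v_1,\dots,v_{2s}$ be the original vertices of $P$ in order, where $v_i$ and $v_{s+i}$ occupy the same position in the two halves of $P$. They form a path of $G$ to which Lemma~\ref{lem:middle} applies. So the level $j$ of $e:=v_sv_{s+1}$ exceeds the level of each other edge of this path. Reversing $P$ if necessary, assume that $v_s\to v_{s+1}$. Let $h$ be the height function of the copy of $G_j$ that contains $e$. Then
\begin{equation}
\label{eq:two}
h(v_{s+1})=h(v_1)+1\qquad\text{and}\qquad\nu(v_{2s})\neq\nu(v_s)\enspace.
\end{equation}
The first statement holds because $h(v_1)=h(v_s)$. The second holds for $s=1$ because $\nu$ is proper. For $s\geq2$, the vertices $v_{s+1},\dots,v_{2s}$ lie in a copy of $G_{j-1}$ attached to the terminal $v_s$. So $v_{2s}$ is either a neighbour of $v_s$ or a non-terminal, and in both cases $\nu(v_{2s})\neq\nu(v_s)$.

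If $d=1$, then $\nu(v)$ is part of the colour of $v$. Since $v_s$ and $v_{2s}$ have the same colour, this contradicts \eqref{eq:two}.

Now assume that $d\geq2$. Let $a\in\{0,\dots,d\}$ be the number of division vertices of $e$ in the first half of $P$. Then $P$ has $a$ vertices after $v_{2s}$, coloured like the first $a$ division vertices of $e$. It has $d-a$ vertices before $v_1$, coloured like the last $d-a$ division vertices of $e$.

First suppose that $2(a+1)\geq d+1$. Then $a\geq1$. Let $e'$ be the edge that contains the vertices of $P$ after $v_{2s}$. The first of these vertices has tag $0$, so $e'$ is directed away from $v_{2s}$. Hence $\beta_i(e')=\beta_i(e)$ for $0\leq i\leq a$, where the case $i=0$ follows from the colours of $v_{2s}$ and $v_s$. These blocks contain the first $d+1$ letters. So $\nu(v_{2s})=\nu(v_s)$, which contradicts \eqref{eq:two}.

Otherwise $2(a+1)\leq d$, and so $2(d-a)\geq d+2$. Let $e''$ be the edge that contains the vertices of $P$ before $v_1$. The last of these vertices has tag $\tau_d\neq0$, so $e''$ is directed towards $v_1$. Hence $e''$ has the same mark as $e$, and $\beta_i(e'')=\beta_i(e)$ for $a<i\leq d$. These blocks contain the last $d+1$ letters, so $e''$ has level $j$. Since $e''$ is incident to $v_1$, it lies in the same copy of $G_j$ as $e$. Comparing marks gives $\theta_{h(v_1)}=\theta_{h(v_{s+1})}$. By \eqref{eq:two}, two consecutive letters of $\theta$ are equal, which is the final contradiction.
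\end{proof}

\subsection{The Extremal Functions}

The bounds announced in the introduction follow from two choices of the parameters. First we take $m$ as large as possible.

\begin{theorem}
\label{thm:main}
For all $d\geq1$ and $k\geq450$,
$$2^{\,d\,(k/150)^{(d+1)/2}}\ \leq\ f(k,d)\ \leq\ k^{\,10(d+1)k^{d+1}}\enspace.$$
In particular, $2^{k/150}\leq f(k,1)\leq k^{20k^2}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} gives the upper bound. For the lower bound, let $b:=2$, $R:=\lfloor\sqrt{k/50}\rfloor$ and $m:=R^{d+1}-3$. Since $R\geq3$, we have $m\geq6$ and $R\geq\frac34\sqrt{k/50}$. Thus
$$m\geq\tfrac23R^{d+1}\geq\big(\tfrac23R^2\big)^{(d+1)/2}\geq(k/150)^{(d+1)/2}\enspace.$$
Now $\pi(G^{(d)})\leq50R^2\leq k$ by Lemma~\ref{lem:colour}, and $\pi(G)\geq2^{dm}$ by Lemma~\ref{lem:basic}(a).
\end{proof}

To reach a bounded number of colours, the complete graph $K_n$ needs $\Theta(\log n)$ division vertices per edge \cite{NOW}. Theorem~\ref{thm:main} shows that other graphs with large $\pi$ need far fewer, and it determines the least possible order of magnitude.

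\begin{corollary}
Fix $k\geq450$. As $\pi(G)\to\infty$, every non-repetitively $k$-colourable subdivision of a graph $G$ has $\Omega(\log\log\pi(G))$ division vertices on some edge. There are graphs $G$ with arbitrarily large $\pi(G)$ for which $O(\log\log\pi(G))$ division vertices per edge suffice.
\end{corollary}

Next we fix $m$ and take $b$ as large as possible.

\begin{theorem}
\label{thm:acyclic}
For all fixed $\ell\geq3$ and $d\geq1$, as $k\to\infty$,
$$f_\ell(k,d)=\Theta\big(k^{d(\ell-1)+1}\big)\enspace.$$
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upperacyclic} gives the upper bound. For the lower bound, let $m:=\ell-1$, $R:=\ell$ and $b:=\lfloor k/(25\ell^2)\rfloor$, where $k\geq50\ell^2$. Then $R^{d+1}\geq\ell^2\geq m+3$, so $\pi(G^{(d)})\leq k$ by Lemma~\ref{lem:colour}. By Lemma~\ref{lem:basic}, $\acy(G)\leq\ell$ and $\pi(G)\geq b^{d(\ell-1)+1}$.
\end{proof}

Without a bound on the acyclic chromatic number, the exact exponent remains open.

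\begin{open}
For fixed $d\geq1$, is $\log f(k,d)=k^{(d+1)/2+o(1)}$ as $k\to\infty$? In particular, is $f(k,1)\leq2^{O(k)}$?
\end{open}

\end{document}
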